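\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cg}{\mathcal{C}_g}
\newcommand{\LHom}[1]{\textup{\textsc{LHom}}(\ensuremath{#1})}
\newcommand{\Hom}[1]{\textup{\textsc{Hom}}(\ensuremath{#1})}
\DeclareMathOperator{\ctw}{ctw}
\DeclareMathOperator{\mim}{mim}
\DeclareMathOperator{\mimsup}{mimsup}

\title{List homomorphisms parameterized by cutwidth:\\ tight bounds for subdivided and minor-free graphs}
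\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problem \LHom{H} asks whether a given graph $G$ has a homomorphism to a fixed graph $H$ that maps every vertex into its prescribed list. Piecyk and Rz\k{a}\.zewski [STACS 2021] showed that, in all NP-hard cases, the SETH rules out the running time $\Oh^*((\mim^*(H)-\eps)^{\ctw(G)})$, where $\ctw(G)$ is the cutwidth of $G$ and $\mim^*(H)$ is defined by induced matchings. Their bound holds on subcubic graphs whose vertices of degree three are arbitrarily far apart.

We determine the best possible base in this theorem for every $H$. It is an explicit integer $\lambda^*(H)$, which can be arbitrarily large even when $\mim^*(H)=2$. If the vertices of degree at least three are sufficiently far apart and a layout of width $k$ is given, then \LHom{H}
\begin{itemize}
\item is solvable in deterministic time $\Oh^*(\lambda^*(H)^k)$,
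\item is solvable in time $\Oh^*((\lambda^*(H)-\eps)^k)$ for some $\eps>0$ if and only if the pathwidth version of the SETH fails. The lower bound holds for planar subcubic instances.
\end{itemize}

We also study a list version $\mu^*(H)$ of the asymptotic parameter $\mimsup(H)$ of Groenland \emph{et al.} [ICALP 2024]. We prove the lower bound $(\mu^*(H)-\eps)^k$ for all hard targets, already on planar graphs. On every proper minor-closed class we give an algorithm with running time $\Oh^*(\mu^*(H)^{\Oh(k)})$. The optimal base on unrestricted instances remains open.
\end{abstract}

\section{Introduction}

The cost of solving $q$-\textsc{Coloring} by dynamic programming depends on how the width of the instance is measured. For treewidth, the base of the exponential factor is $q$, and Lokshtanov, Marx, and Saurabh~\cite{LMS} showed that no smaller base is possible under the Strong Exponential Time Hypothesis (SETH). For \emph{cutwidth}, which counts the edges passing over a gap in a linear ordering of the vertices, Jansen and Nederlof~\cite{JN} found a randomized algorithm with base $2$ for every $q$.

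Our lower bounds use the following two assumptions. The first is due to Impagliazzo and Paturi~\cite{IP} and the second to Lampis~\cite{Lampis}. Both follow from the SETH.

\begin{conjecture}[ETH]
For some $\delta_0>0$, no algorithm decides $n$-variable \textsc{3-Sat} in time $2^{\delta_0n}\cdot n^{\Oh(1)}$.
\end{conjecture}

\begin{conjecture}[pw-SETH]
For no $\eps>0$ can the satisfiability of a 3-CNF formula $\phi$, given with a path decomposition of width $p$ of its primal graph, be decided in time $(2-\eps)^p\cdot|\phi|^{\Oh(1)}$.
\end{conjecture}

\paragraph{Graph homomorphisms.}
Fix a graph $H$, possibly with loops. An instance of \LHom{H} is an $n$-vertex graph $G$ with lists $L(v)\subseteq V(H)$. The task is to decide whether some map $\varphi\colon V(G)\to V(H)$ sends edges to edges and satisfies $\varphi(v)\in L(v)$ for all $v$. The variant without lists is denoted by \Hom{H}. By a theorem of Feder, Hell, and Huang~\cite{FHH}, \LHom{H} is in \textsf{P} for \emph{bi-arc} graphs $H$ and is NP-complete for all other $H$.

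Piecyk and Rz\k{a}\.zewski~\cite{PR} showed that the universal base found for coloring does not extend to homomorphisms. Their result concerns the class $\Cg$ of bipartite graphs of maximum degree at most $3$ in which every cycle, and every path joining two vertices of degree $3$, has length at least $g$.

\begin{theorem}[Piecyk, Rz\k{a}\.zewski~\cite{PR}]\label{thm:PR}
Let $H$ be a connected non-bi-arc graph, let $g\ge1$, and let $\eps>0$. On graphs $G\in\Cg$, the SETH excludes the running time $(\mim^*(H)-\eps)^{\ctw(G)}\cdot n^{\Oh(1)}$ for \LHom{H}, and the ETH excludes $\mim^*(H)^{\delta\cdot\ctw(G)}\cdot n^{\Oh(1)}$ for a universal $\delta>0$.
\end{theorem}

The closest later work is by Groenland, Mannens, Nederlof, Piecyk, and Rz\k{a}\.zewski~\cite{GMNPR}. For a non-bipartite graph $H$, let $m_b$ be the size of a largest permutation submatrix of the $b$-th Kronecker power of its adjacency matrix. They defined $\mimsup(H):=\sup_b m_b^{1/b}$ and proved that, for projective cores $H$ and unrestricted instances, the SETH excludes the base $\mimsup(H)-\eps$ for \Hom{H}. They conjectured that this is tight. As evidence, they showed that for a layout of width $k$ the dynamic programming tables have representative subsets of size at most $\mimsup(H)^k$. It is not known how to find these subsets quickly, and their algorithm takes time $k^{\Oh(k\cdot\mimsup(H))}\cdot n^{\Oh(1)}$. Thus neither lower bound came with a matching algorithm.

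\begin{question}\label{q:one}
What is the largest number that can replace $\mim^*(H)$ in Theorem~\ref{thm:PR}?
\end{question}

\begin{question}[cf.~\cite{GMNPR}]\label{q:two}
Can the lower bound given by $\mimsup$ be matched, at least up to a constant factor in the exponent?
\end{question}

\paragraph{Our results.}
We answer Question~\ref{q:one} for every $H$. The answer is the integer $\lambda^*(H)$ defined in Section~\ref{sec:invariants}. Roughly speaking, it is the largest number of closed walks in $H$ that can be ordered so that one can never step from an earlier walk to a later one.

From now on, \emph{every instance is given with a linear layout, and $k$ denotes its width}. Since $\ctw(G)\le k$, our lower bounds also hold with $\ctw(G)$ in place of $k$. We write $\delta:=\delta_0/2$, where $\delta_0$ comes from the ETH.

\begin{theorem}\label{thm:main}
Let $H$ be a connected non-bi-arc graph. There is $g_0=2^{\Oh(|V(H)|^4)}$ such that the following hold.
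\begin{enumerate}[a)]
\item On graphs whose vertices of degree at least $3$ are pairwise at distance at least $g_0$, \LHom{H} can be solved in deterministic time $\lambda^*(H)^k\cdot n^{\Oh(1)}$.
\item Let $g\ge1$ and $\eps>0$. On planar graphs in $\Cg$, the pw-SETH excludes the running time $(\lambda^*(H)-\eps)^k\cdot n^{\Oh(1)}$, and the ETH excludes $\lambda^*(H)^{\delta k}\cdot n^{\Oh(1)}$.
\item If the pw-SETH fails, then the base in a) can be lowered to $\lambda^*(H)-\eps$ for some $\eps>0$.
\end{enumerate}
\end{theorem}

We always have $\lambda^*(H)\ge\mim^*(H)$, and $\lambda^*$ is unbounded on graphs with $\mim^*=2$. So part b) strengthens Theorem~\ref{thm:PR} in the base, the class of instances, and the hypothesis. Parts a) and c) show that the base and the use of the pw-SETH are best possible. The threshold $g_0$ has to depend on $H$, see Proposition~\ref{prop:separation}.

Our second result answers Question~\ref{q:two} on minor-closed classes. The invariant $\mu^*(H)\ge\lambda^*(H)$ adapts $\mimsup$ to lists, and equals $\mimsup(H)$ for connected non-bipartite loopless cores.

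\begin{theorem}\label{thm:minor}
Let $H$ be a connected non-bi-arc graph.
\begin{enumerate}[a)]
\item Let $d$ be a positive integer. On graphs whose every simple minor $Q$ satisfies $|E(Q)|\le d|V(Q)|$, \LHom{H} can be solved in deterministic time $\mu^*(H)^{(10d+4)k}\cdot n^{\Oh(1)}$.
\item Let $g\ge1$ and $\eps>0$. On planar bipartite graphs of girth at least $g$, the pw-SETH excludes the running time $(\mu^*(H)-\eps)^k\cdot n^{\Oh(1)}$, and the ETH excludes $\mu^*(H)^{\delta k}\cdot n^{\Oh(1)}$.
\end{enumerate}
\end{theorem}

Every proper minor-closed class satisfies the assumption of a) for some $d$~\cite{Mader}. If the class contains all planar graphs, the optimal base on it is therefore $\mu^*(H)^{\Theta(1)}$ under the ETH. The main idea of the algorithm is to compute representative sets only with respect to the tables of neighboring parts of the instance. Sparsity of minors guarantees that this is always cheap somewhere in the layout.

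We do not resolve Question~\ref{q:two} on unrestricted instances. For some targets, however, Theorem~\ref{thm:main}~b) is tight there too. These include cycles, for which the question was posed in~\cite{PR}. Recall that the circular clique $K_{p/q}$ has vertex set $\mathbb Z_p$, with two vertices adjacent if their cyclic distance is at least $q$.

\begin{corollary}\label{cor:cycles}
We have $\lambda^*(C_\ell)=\ell-1$ for odd $\ell\ge3$, $\lambda^*(C_\ell)=\ell/2-1$ for even $\ell\ge6$, and $\lambda^*(K_{p/q})=2q$ for $p>2q$. For each of these targets, a randomized algorithm solves all instances of \LHom{H} in time $\lambda^*(H)^k\cdot n^{\Oh(1)}$.
\end{corollary}

This algorithm is an application of the rank method of~\cite{JN,GMNPR}. For odd cycles, the matching lower bound on unrestricted instances can also be derived from~\cite{GMNPR}.

\section{Notation and preliminaries}

We write $[q]=\{1,\dots,q\}$, and logarithms are binary. Instance graphs are simple. The target is fixed, so hidden constants may depend on it, and its vertices are called \emph{colors}. A set of colors is \emph{incomparable} if $N(u)\not\subseteq N(v)$ for all its distinct members $u,v$. A walk $P$ of length $\ell$ has vertices $P(0),\dots,P(\ell)$.

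A \emph{linear layout} of a graph or multigraph is an ordering $v_1,\dots,v_n$ of its vertices. Its \emph{width} is the maximum over $i$ of the number of edges between $\{v_1,\dots,v_i\}$ and $\{v_{i+1},\dots,v_n\}$. The cutwidth is the least width of a layout.

\subsection{Hard targets and decompositions}

The bipartite graph $H^*$ has vertices $v',v''$ for $v\in V(H)$, and $u'v''$ is its edge exactly when $uv\in E(H)$. The graph $H$ is bi-arc if and only if the complement of $H^*$ is a circular-arc graph. Loopless graphs that contain an odd cycle, or an induced cycle of length at least $6$, are not bi-arc~\cite{FHH}.

A \emph{decomposition} of a bipartite graph~\cite{OPR} is a partition $(D,B,R)$ of its vertices with the following properties: $B\ne\emptyset$, the set $D$ contains two vertices of the same class, no edge joins $D$ to $R$, and each vertex of $B$ is adjacent to all vertices of $D\cup B$ in the opposite class. We call a bipartite graph \emph{prime} if it is connected, not bi-arc, and has no decomposition. A \emph{prime part} of $H$ is a prime induced subgraph of $H^*$. Every connected non-bi-arc graph has one~\cite{OPR,PR}.

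\begin{observation}\label{obs:prime}
A bipartite graph in which both classes are incomparable has no decomposition.
\end{observation}
\begin{proof}
Suppose that $(D,B,R)$ is a decomposition, and let $v\in B$ lie in the class $X$. Every $u\in D\cap X$ satisfies $N(u)\subseteq N(v)$, so $D\cap X=\emptyset$. Then all vertices of $D$ have neighborhood $B\cap X$, and there are at least two of them, a contradiction.
\end{proof}

For a bipartite target, lists are \emph{alternating} if each list lies in one class and adjacent vertices use opposite classes. An instance is \emph{consistent} if its lists are incomparable and, when the target is bipartite, alternating. For a connected target it suffices to solve consistent instances. Indeed, each component of $G$ can be aligned with the classes in at most two ways, and a color $u$ can be deleted from any list that contains another color $v$ with $N(u)\subseteq N(v)$.

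\subsection{Convoys, codes, and main invariants}\label{sec:invariants}

In the next two definitions $H$ is bipartite and has an edge. The first one is based on the notion of avoiding walks used in~\cite{OPR,PR}.

\begin{definition}[Convoy]
A \emph{convoy} of size $q$ and length $\ell\ge1$ is a sequence $P_1,\dots,P_q$ of walks of length $\ell$, starting in the same class, such that
\[
P_i(t)P_j(t+1)\notin E(H)\qquad\text{for all } i<j \text{ and } 0\le t<\ell .
\]
Its \emph{sections} are the sets $S_t=\{P_1(t),\dots,P_q(t)\}$. It is \emph{closed} if all its walks are closed. Let $\lambda(H)$ be the largest size of a closed convoy.
\end{definition}

For $i<j$, the vertex $P_j(t+1)$ lies in $N(P_j(t))\setminus N(P_i(t))$, and $P_i(t-1)$ lies in $N(P_i(t))\setminus N(P_j(t))$, whenever these vertices are defined. So each section has $q$ elements, and \emph{the sections of a closed convoy are incomparable}. One can test whether $\lambda(H)\ge q$ by looking for a cycle in a digraph on $q$-tuples of colors.

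\begin{definition}[Code]
A \emph{code} of size $m$ and length $b\ge1$ is a sequence of pairs $(x^i,y^i)\in V(H)^b\times V(H)^b$, $i\in[m]$, such that:
\begin{enumerate}
\item $x^i_ty^j_t\in E(H)$ holds for all $t\in[b]$ if and only if $i=j$,
\item for every $t$, each of the sets $\{x^i_t:i\in[m]\}$ and $\{y^i_t:i\in[m]\}$ is incomparable and lies in one class.
\end{enumerate}
Let $\mu(H)$ be the supremum of $m^{1/b}$ over all codes.
\end{definition}

\begin{definition}[$\lambda^*$ and $\mu^*$]
For a connected non-bi-arc graph $H$, let $\lambda^*(H)$ and $\mu^*(H)$ be the maxima of $\lambda(H')$ and $\mu(H')$, respectively, over the prime parts $H'$ of $H$.
\end{definition}

In these terms, $\mim^*(H)$ is the largest size of an induced matching in a prime part. Neither $\lambda$ nor $\mu$ grows when we pass to an induced subgraph. The vertices of a core are pairwise incomparable. Hence, for a connected non-bipartite loopless core $H$, the graph $H^*$ is prime by Observation~\ref{obs:prime}, and $\mu^*(H)=\mu(H^*)=\mimsup(H)$.

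Let $M_{q,b}$ be a largest set of vectors in $[q]^b$ with a common coordinate sum. Then
\begin{equation}\label{eq:antichain}
|M_{q,b}|\ge \frac{q^b}{qb},\qquad\text{and if } v,w\in M_{q,b}\text{ satisfy } v\ge w\text{ coordinatewise, then } v=w .
\end{equation}
Groenland \emph{et al.}~\cite{GMNPR} use the same idea to compare $\mimsup$ with half-induced matchings.

\begin{observation}\label{obs:ineq}
If a bipartite graph $H$ has a convoy of size $q$ with incomparable sections, then $\mu(H)\ge q$. For every connected non-bi-arc graph $H$ we have $2\le\mim^*(H)\le\lambda^*(H)\le\mu^*(H)$.
\end{observation}
\begin{proof}
By~\eqref{eq:antichain}, the pairs $\big((P_{v_t}(0))_{t\in[b]},(P_{v_t}(1))_{t\in[b]}\big)$ with $v\in M_{q,b}$ form a code. Letting $b\to\infty$ gives the first claim and the last inequality. Walking back and forth along the edges of an induced matching gives a closed convoy. Finally, every prime graph has an induced matching of size two, see Lemma~\ref{lem:known}.
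\end{proof}

\section{Lower bounds}

\subsection{Bipartite target graphs}

In this subsection $H$ is prime and all lists are alternating. For $R\subseteq V(H)^r$, an \emph{$R$-gadget} is a graph with lists and $r$ \emph{interface vertices}, such that the restrictions of its list homomorphisms to the interface are exactly the tuples in $R$. We use the following result of Okrasa, Piecyk, and Rz\k{a}\.zewski. The shapes of the gadgets are as described in Section~5 of the full version of~\cite{PR}.

\begin{lemma}[\cite{OPR,PR}]\label{lem:known}
Let $X$ be a class of a prime graph $H$. There is an induced matching $\alpha\alpha',\beta\beta'$ with $\alpha,\beta\in X$ such that the following hold.
\begin{enumerate}
\item Each of the relations $\mathrm{NAND}_2=\{\alpha,\beta\}^2\setminus\{\beta\}^2$ and $\mathrm{OR}_r=\{\alpha,\beta\}^r\setminus\{\alpha\}^r$, for $r=2,3$, has a gadget which is a tree and whose interface vertices are leaves.
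\item For every incomparable set $S\subseteq X$ and distinct $a,c\in S$ there is a path with lists, called a \emph{distinguisher}, whose ends $x,y$ have lists $S$ and $\{\alpha,\beta\}$. Every color of $x$ extends to a list homomorphism of the path. The colorings $(a,\alpha)$ and $(c,\beta)$ of $(x,y)$ extend, and $(a,\beta)$ does not.
\end{enumerate}
\end{lemma}

Fix $X,\alpha,\beta,\alpha',\beta'$, and read $\alpha$ as false and $\beta$ as true. A leaf outside the interface can be deleted after its neighbor's list is updated. So we may assume that the gadgets for $\mathrm{NAND}_2$ and $\mathrm{OR}_2$ are paths, and that the gadget for $\mathrm{OR}_3$ is a subdivided claw. A pendant vertex with list $\{\beta'\}$ gives a gadget for $\mathrm{OR}_1=\{\beta\}$.

\paragraph{Gadgets for the reduction.}
A \emph{network} consists of \emph{Boolean vertices}, with list $\{\alpha,\beta\}$, and internally disjoint copies of these four gadgets, each attached to distinct Boolean vertices. Networks will perform local checks.

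\begin{lemma}\label{lem:network}
Every relation $R\subseteq\{\alpha,\beta\}^r$ has a gadget which is a network with Boolean interface vertices, and which can be drawn in a disk without crossings, with the interface on the boundary in the given order.
\end{lemma}

The second gadget moves information between networks while using few edges of a cut.

\begin{definition}[Channel]
A \emph{channel} of width $b$ for $s\ge2$ bits is a forest with $b$ components, equipped with lists. It has two disjoint sets of leaves with list $\{\alpha,\beta\}$, the \emph{left} and the \emph{right flags}. For each $i\in\{0,1\}^s$ we are given a coloring $\sigma_i$ of the left flags and a coloring $\tau_i$ of the right flags. We require that:
\begin{enumerate}[(C1)]
\item each component has a \emph{middle edge} that splits it into a left half, containing its left flags, and a right half, containing its right flags,
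\item $\sigma_i\cup\tau_j$ extends to a list homomorphism if and only if $i=j$.
\end{enumerate}
The \emph{rate} of the channel is $2^{s/b}$.
\end{definition}

\begin{lemma}\label{lem:convoy-channel}
Let $q\ge2$ and $g\ge1$. If $H$ has a convoy of size $q$ and length at least $2q^2g$ with incomparable sections, then there are channels in $\Cg$ with rates arbitrarily close to $q$.
\end{lemma}

\begin{lemma}\label{lem:code-channel}
There are channels with rates arbitrarily close to $\mu(H)$.
\end{lemma}

We prove these three lemmas in Section~\ref{sec:gadgets}.

\paragraph{Reduction.}
We confine all crossings to pieces of constant size, so planarity costs only an additive constant in the width. An additive cost of this kind was obtained for other problems by van Geffen \emph{et al.}~\cite{vG}.

\begin{lemma}\label{lem:reduction}
Fix $g\ge1$ and a channel of width $b$ for $s$ bits. Given a 3-CNF formula $\phi$ with a path decomposition of width $p$, we can construct in polynomial time an instance $(G,L)$ of \LHom{H} with alternating lists, and a layout of $G$, such that:
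\begin{enumerate}[(1)]
\item $(G,L)$ is a yes-instance if and only if $\phi$ is satisfiable,
\item the layout has width at most $pb/s+\Oh(1)$,
\item $G$ is planar, bipartite, and has girth at least $g$. If the channel is in $\Cg$, then so is $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The construction has three steps.

\smallskip\noindent\textbf{Step 1. A program.}
Let $r=\lceil(p+1)/s\rceil+1$. Consider a row of $rs$ one-bit registers, divided into $r$ \emph{tracks} of $s$ consecutive registers. We use three types of instructions: \emph{guess} a new value of a register, \emph{swap} two adjacent registers, and \emph{test} a clause on at most three consecutive registers.

Scan the path decomposition, keeping the variables of the current bag in distinct registers. When a variable is introduced, assign it a free register and guess its value. For each clause choose a bag containing its variables. At that bag, bring these variables together by swaps and test the clause. This gives a program of polynomial length, which has a run passing all tests if and only if $\phi$ is satisfiable. As $s\ge2$, we can assign to each instruction two consecutive tracks containing all registers it uses.

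\smallskip\noindent\textbf{Step 2. A plane graph.}
Draw the tracks as horizontal strips. Place a \emph{box} at each end of every strip. Between them, from left to right, place a box for each instruction, covering its two strips. Join every two boxes that are consecutive on a strip by a copy of the channel. By (C1), this copy can be drawn inside the strip without crossings, with its left flags on the earlier box and its right flags on the later one.

Fill each box with a network from Lemma~\ref{lem:network} whose interface consists of the flags on that box. An initial box allows exactly the colorings $\sigma_i$, and a final box allows exactly the colorings $\tau_i$. The box of an instruction allows exactly those colorings $(\tau_i,\tau_j,\sigma_{i'},\sigma_{j'})$ for which the instruction can change the contents of its tracks from $(i,j)$ to $(i',j')$ without failing a test.

\smallskip\noindent\textbf{Step 3. Splitting Boolean vertices.}
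Let $z$ be a Boolean vertex of degree $\Delta\ge2$; this includes flags. Take a plane tree with $\Delta$ leaves whose other vertices have degree $3$, and turn each of its edges into a path of length $2g$. Give its vertices the lists $\{\alpha,\beta\}$ and $\{\alpha',\beta'\}$ alternately, with $\{\alpha,\beta\}$ at the leaves. Replace $z$ by this tree, with the leaves inheriting the edges of $z$ in their cyclic order. Doing so for every such $z$ yields $(G,L)$.

\smallskip
In a tree from Step 3 all leaves must get the same color, and both $\alpha$ and $\beta$ are possible. So Step 3 does not change the answer. By (C2), each channel forces the content of a track after one box to equal its content before the next box, and allows every content. Hence a list homomorphism exists if and only if the program has a successful run. This proves (1).

For each box, form a \emph{cluster} from its network, the adjacent halves of channels, and the trees replacing their Boolean vertices. Only a bounded number of different relations occur in boxes, so clusters have constant size. Lay out the clusters one after another, in the order of boxes. The only edges between clusters are middle edges. Thus a cut is crossed by at most $b$ edges per track, and by $\Oh(1)$ further edges incident with a single cluster. The width is at most $rb+\Oh(1)$, which proves (2).

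The graph $G$ is planar by construction, and bipartite because its lists alternate. Deleting the Boolean vertices from the graph of Step 2 leaves a forest $F$. Every cycle of $G$ contains one of the paths of length $2g$ created in Step 3. The same is true for every path between two vertices of degree at least $3$, unless it lies in $F$. Each component of $F$ is a part of a path gadget, of a subdivided claw, or of a channel. Moreover, vertices of degree more than $3$ can occur only in channels. This proves (3).
\end{proof}

\subsection{General target graphs}

\begin{lemma}\label{lem:lower}
Let $H$ be a connected non-bi-arc graph, $c\ge2$, $g\ge1$, and $\eps>0$. Suppose that some prime part $H'$ of $H$ has channels with rates arbitrarily close to $c$. Then, for \LHom{H} on planar bipartite graphs of girth at least $g$, the pw-SETH excludes the running time $(c-\eps)^k\cdot n^{\Oh(1)}$ and the ETH excludes $c^{\delta k}\cdot n^{\Oh(1)}$. If the channels are in $\Cg$, this holds on planar graphs in $\Cg$.
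\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:reduction} to $H'$ and a channel of rate $\rho$. In all lists, replace $v'$ and $v''$ by $v$. Since the lists alternate and $H'$ is an induced subgraph of $H^*$, we get an equivalent instance of \LHom{H}. Its layout has width $k\le p/\log\rho+\Oh(1)$.

For the first claim we may assume $\eps<1$. Choose $\rho>c-\eps$. Then $(c-\eps)^k=\Oh(2^{\gamma p})$ with $\gamma=\log(c-\eps)/\log\rho<1$, contradicting the pw-SETH. For the second claim choose $\rho\ge\sqrt c$, and use the path decomposition with a single bag, so that $p$ is less than the number of variables. Then $c^{\delta k}=\Oh(2^{2\delta p})=\Oh(2^{\delta_0p})$, contradicting the ETH.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~b) and Theorem~\ref{thm:minor}~b)]
Some prime part of $H$ has a closed convoy of size $\lambda^*(H)$. Its sections are incomparable, and by repeating it we make it arbitrarily long. So Lemmas~\ref{lem:convoy-channel} and~\ref{lem:lower} give Theorem~\ref{thm:main}~b). Lemmas~\ref{lem:code-channel} and~\ref{lem:lower}, applied to a prime part maximizing $\mu$, give Theorem~\ref{thm:minor}~b).
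\end{proof}

\section{Construction of the gadgets}\label{sec:gadgets}

Again $H$ is prime, and $X,\alpha,\beta,\alpha',\beta'$ are fixed as above.

\begin{proof}[Proof of Lemma~\ref{lem:network}]
Express $R$ by a CNF formula with auxiliary variables and clauses of size at most three. Draw its incidence graph in a disk, with the interface variables on the boundary. Replace each crossing by the crossover of Lichtenstein~\cite{Lich}. This is a planar formula with clauses of size at most three and four terminals on the outer face, whose only effect is to make opposite terminals equal.

Now turn variables into Boolean vertices and clauses into $\mathrm{OR}$-gadgets. For a negative occurrence of a variable $z$, attach the clause to a new Boolean vertex $\bar z$. Join $\bar z$ to $z$ by a $\mathrm{NAND}_2$-path and an $\mathrm{OR}_2$-path drawn side by side. These two paths say exactly that $z$ and $\bar z$ get different colors.
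\end{proof}

Channels are built from the following piece, a simpler relative of the assignment gadget of~\cite{PR}. We say that a flag is \emph{on} if it is colored $\beta$, and \emph{off} if it is colored $\alpha$.

\begin{lemma}[Tap]\label{lem:tap}
Let $S$ be an incomparable set contained in one class of $H$, and let $a,c\in S$ be distinct. There is a path with lists, called an \emph{$(a,c)$-tap}, from a vertex $x$ with list $S$ to a flag $z$ with list $\{\alpha,\beta\}$, such that:
\begin{enumerate}
\item if $z$ is off, then every color of $x$ extends to the path,
\item if $z$ is on, then the color $c$ of $x$ extends and the color $a$ does not.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $S\subseteq X$. Concatenate the distinguisher for $S,a,c$ from $x$ to $y$, an $\mathrm{OR}_2$-path from $y$ to a new vertex $u$, and a $\mathrm{NAND}_2$-path from $u$ to $z$. If $z$ is off, we can color $u$ with $\beta$, and then both colors of $y$ are allowed. If $z$ is on, then $u$ gets $\alpha$, and exactly the color $\beta$ is allowed for $y$. Both properties follow from Lemma~\ref{lem:known}.

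Now let $S$ lie in the other class $Y$. Lemma~\ref{lem:known} applied to $Y$ gives an induced matching $\alpha_Y\alpha'_Y,\beta_Y\beta'_Y$. The construction above gives a tap from $x$ to a vertex $z_Y$ with list $\{\alpha_Y,\beta_Y\}$. Join $z_Y$ to a new vertex with the incomparable list $\{\alpha'_Y,\beta'_Y\}\subseteq X$, and continue from there with an $(\alpha'_Y,\beta'_Y)$-tap ending in $z$. If $z$ is off, then $z_Y$ can be colored $\alpha_Y$. If $z$ is on, then the new part of the path allows exactly the color $\beta_Y$ at $z_Y$.
\end{proof}

Unlike an induced matching, a convoy does not keep a value fixed along a path: the value may decrease. In a subcubic graph we must attach taps at different vertices, so the value may even change while we are reading it. The order of the taps in the next proof makes this harmless.

\begin{proof}[Proof of Lemma~\ref{lem:convoy-channel}]
Let $P_1,\dots,P_q$ be the convoy. Take a path $u_0,\dots,u_{2q^2g}$ with $L(u_t)=S_t$. If $u_t$ is colored $P_i(t)$, we call $i$ its \emph{index}. In every list homomorphism the index is non-increasing along the path.

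List the $q(q-1)$ pairs $(a,v)$ of distinct elements of $[q]$ in non-increasing order of $a$. Write this list twice, and assign its consecutive entries to $u_0,u_g,u_{2g},\dots$. If $(a,v)$ is assigned to $u_t$, attach a $(P_a(t),P_v(t))$-tap at $u_t$. The flags from the first copy of the list are left flags, and the others are right flags. The middle edge is any edge of the path between the two groups. We call this tree a \emph{lane}; it belongs to $\Cg$. A side of a lane \emph{announces} $v$ if its flags for the pairs $(a,v)$, $a\ne v$, are on, and its other flags are off.

If both sides announce $v$, then coloring the path along $P_v$ extends to all taps. Conversely, consider a list homomorphism in which the left side announces $v$ and the right side announces $w$. We claim that $v\ge w$.

For $a>v$, let $i_a$ be the index at the left tap for $(a,v)$, so $i_a\ne a$. Then $i_q\le q-1$. For $v<a<q$, the tap for $a+1$ precedes the tap for $a$, so $i_{a+1}\le a$ implies $i_a\le a$ and hence $i_a\le a-1$. By induction, the indices on the middle edge are at most $v$; for $v=q$ this is trivial.

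For $a<w$, let $j_a$ be the index at the right tap for $(a,w)$, so $j_a\ne a$. Then $j_1\ge2$. For $1<a<w$ we have $j_a\ge j_{a-1}$, so $j_{a-1}\ge a$ implies $j_a\ge a+1$. Hence the indices on the middle edge are at least $w$; for $w=1$ this is trivial. The claim follows.

The channel consists of $b$ lanes. Let $s=\lfloor\log|M_{q,b}|\rfloor$, and identify $\{0,1\}^s$ with a subset of $M_{q,b}$. The colorings $\sigma_v$ and $\tau_v$ announce the coordinates of $v$ on the left and the right sides of the lanes, respectively. Property (C2) follows from the claim and~\eqref{eq:antichain}. The rate tends to $q$ as $b\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:code-channel}]
A code of size $m$ and length $b$ yields, by concatenation, a code of size $m^j$ and length $jb$ for every $j$. After discarding some pairs, we obtain codes of size $2^s$ and length $b$ with $s\ge2$ and $2^{s/b}$ arbitrarily close to $\mu(H)$.

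Fix such a code. For each $t\in[b]$ take a middle edge, whose left end has list $\{x^i_t\}_i$ and whose right end has list $\{y^i_t\}_i$. To each end attach an $(a,c)$-tap for every ordered pair of distinct colors $a,c$ in its list. Switching on exactly the taps whose second entry is $c$ allows the color $c$ at that end, and no other color. Let $\sigma_i$ force $x^i$ on the left ends, and let $\tau_j$ force $y^j$ on the right ends. Then (C2) is the defining property of a code.
\end{proof}

\section{Algorithms}

\subsection{Auxiliary results}

We first remove decompositions from the target, in the same way as in Section~6.3 of the full version of~\cite{PR}. We use the following theorem, stated here for a fixed target.

\begin{theorem}[Okrasa \emph{et al.}~\cite{OPR}]\label{thm:factors}
Every graph $H$ has a finite family of connected graphs, called \emph{factors}, with the following properties.
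\begin{enumerate}
\item If $H$ is bipartite, then each factor is an induced subgraph of $H$ which is bi-arc or prime.
\item Otherwise, for each factor $F$, the graph $F^*$ is an induced subgraph of $H^*$. Moreover, $F$ is bi-arc, or $F^*$ has no decomposition, or $V(F)$ splits into a reflexive clique and an independent set.
\item Let $f$ be non-decreasing and convex. Suppose that, for every factor $F$, all instances of \LHom{F} on induced subgraphs $G'$ of $G$ can be solved in time $f(|V(G')|)$. Then every instance of \LHom{H} on $G$ can be solved in time $\Oh(f(n)+n^2)$.
\end{enumerate}
\end{theorem}

A graph $F$ is \emph{basic} for $H$ if $F$ or $F^*$ is a prime part of $H$.

\begin{lemma}\label{lem:basic}
Let $\mathcal G$ be a class closed under subgraphs, and let $c\ge1$. Suppose that, for every graph $F$ basic for $H$, consistent instances of \LHom{F} on $\mathcal G$ can be solved in time $c^k\cdot n^{\Oh(1)}$. Then so can all instances of \LHom{H} on $\mathcal G$.
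\end{lemma}

\begin{proof}
A subgraph inherits a layout of width at most $k$, and bi-arc targets take polynomial time. So Theorem~\ref{thm:factors} gives the claimed running time for every target that is an induced subgraph of $H^*$. This covers bipartite $H$.

For non-bipartite $H$, it remains to handle each non-bi-arc factor $F$. If $F$ is bipartite, it is an induced subgraph of $H^*$. If $F$ is non-bipartite and $F^*$ has no decomposition, then $F$ is basic. Finally, let $V(F)$ split into a reflexive clique $K$ and an independent set $I$. Each vertex of $I$ is comparable with each vertex of $K$, so we may assume that every list lies in $K$ or in $I$. Edges between two vertices with lists in $K$ impose no constraint, and we delete them. The target can then be replaced by the bipartite graph of edges between $K$ and $I$, which is an induced subgraph of $F^*$ and thus of $H^*$.
\end{proof}

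The next lemma is the dynamic programming behind rank-based cutwidth algorithms, cf.~\cite{JN}.

\begin{lemma}\label{lem:dp}
Let $Q$ be a loopless multigraph with a layout of width $k$, and let $D$ be a fixed finite set. Over a commutative semiring, suppose that we are given weights $z_v(a)$ for $v\in V(Q)$ and $a\in D$. For each edge $e=uv$ with $u$ before $v$, suppose that we are given a $D\times D$ matrix as a product $A_e=U_eV_e$ with inner dimension $r$. Then
\[
\sum_{\varphi\colon V(Q)\to D}\ \prod_{v}z_v(\varphi(v))\prod_{e=uv}A_e[\varphi(u),\varphi(v)]
\]
can be computed with $r^k\cdot(|V(Q)|+|E(Q)|)^{\Oh(1)}$ operations.
\end{lemma}

\begin{proof}
Expand each $A_e[a,a']$ as $\sum_{i_e\in[r]}U_e[a,i_e]V_e[i_e,a']$, and assign the two factors to the two ends of $e$. For a prefix of the layout, keep a table indexed by the values $i_e$ of the edges leaving it. An entry is the product of the factors assigned to the prefix, summed over the colors of its vertices and the values of its internal edges.

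To add a vertex $v$, do the following for each $a\in D$ and add up the results. Multiply the table by $z_v(a)$. For each edge $e$ ending at $v$, sum out $i_e$ with coefficients $V_e[i_e,a]$. Then, for each edge $e$ starting at $v$, introduce $i_e$ with coefficients $U_e[a,i_e]$. No intermediate table has more than $k$ indices.
\end{proof}

\subsection{Subdivided graphs}

Let $h=2|V(H)|$, so that basic graphs have at most $h$ vertices, and set $g_0:=2^{h^4}h^h$. The key fact is that every long path has a vertex at which $\lambda^*(H)$ colors suffice. To prove it, we find a subpath on which a certain relation is idempotent. Such arguments are standard for finite monoids, see e.g.\ Jecker~\cite{Jecker}.

\begin{lemma}\label{lem:bottleneck}
Let $F$ be basic for $H$, and let a path $u_0,\dots,u_\ell$ with $\ell\ge g_0$ be a consistent instance of \LHom{F}. There are $0<c<\ell$ and $Z\subseteq L(u_c)$ with $|Z|\le\lambda^*(H)$ such that every coloring of $(u_0,u_\ell)$ that extends to the path has an extension mapping $u_c$ into $Z$.
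\end{lemma}

\begin{proof}
We view list homomorphisms of the path as walks in $F$. Choose one for each extendable coloring of the ends, and let $\mathcal W$ be the set of chosen walks. Then $|\mathcal W|\le h^2$, and we may assume $\mathcal W\ne\emptyset$.

For $0\le s<t\le\ell$, let $E[s,t]$ consist of the pairs $(W,W')\in\mathcal W^2$ for which some list homomorphism agrees with $W$ on positions $0,\dots,s$ and with $W'$ on positions $t,\dots,\ell$. This relation is reflexive. For $s<c<t$, it contains both $E[s,c]$ and $E[c,t]$. Moreover,
\begin{equation}\label{eq:compose}
(W,W')\in E[s,c]\ \text{ and }\ (W',W'')\in E[c,t]\quad\Longrightarrow\quad(W,W'')\in E[s,t],
\end{equation}
because both witnesses take the value $W'(c)$ at position $c$ and can be glued there.

Start with the interval $[0,g_0]$. As long as one of the two halves of the current interval has a strictly smaller relation, pass to that half. The relations are non-empty and have at most $h^4$ elements, so we make fewer than $h^4$ steps. We stop at an interval $[s,t]$ of even length at least $2h^h$, whose midpoint $c$ satisfies
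\[
E[s,c]=E[c,t]=E[s,t]=:E .
\]
By~\eqref{eq:compose}, $E$ is transitive. Call two walks equivalent if they are related by $E$ in both directions. Then $E$ induces a partial order on the equivalence classes. So we can list representatives $W_1,\dots,W_q$ of the classes in such a way that $(W_i,W_j)\notin E$ for $i<j$.

Let $Z=\{W_1(c),\dots,W_q(c)\}$. Every $W\in\mathcal W$ is equivalent to some $W_i$, so $(W,W_i)\in E[s,c]$ and $(W_i,W)\in E[c,t]$. Gluing the witnesses gives a list homomorphism with the same ends as $W$ and with value $W_i(c)\in Z$ at $c$.

It remains to bound $q$. Let $i<j$ and $s\le x<t$. The colors $W_i(x)$ and $W_j(x+1)$ are non-adjacent, since otherwise we could switch from $W_i$ to $W_j$ at this position and get $(W_i,W_j)\in E$. In particular the colors $W_i(s)$ are distinct, so $q\le h$. Therefore the tuple $(W_1(x),\dots,W_q(x))$ is the same for two positions $x\in[s,t]$. If $F$ is bipartite, the subwalks between these positions form a closed convoy in $F$. Otherwise, traverse them twice and add the marks $'$ and $''$ alternately to get a closed convoy in $F^*$. In both cases a prime part of $H$ has a closed convoy of size $q$, so $q\le\lambda^*(H)$.
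\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~a)]
The class in the statement is closed under subgraphs. By Lemma~\ref{lem:basic}, it suffices to solve a consistent instance $(G,L)$ for a basic target $F$. Let $\lambda=\lambda^*(H)$, and let $B$ be the set of vertices of degree at least $3$. This set is independent. Each component of $G-B$ is a path or a cycle and sends at most two edges to $B$. Components with no neighbor in $B$ are solved directly. A component whose only neighbor is $v$ is deleted after we remove from $L(v)$ the colors that do not extend to it. All this takes polynomial time.

Each remaining component is the interior of a path of length at least $g_0$ between two distinct vertices of $B$. Replace these paths by edges to obtain a multigraph $Q$ on $B$, ordered as in $G$. The paths are edge-disjoint, and a path whose ends are separated by a cut has an edge in that cut. So the layout of $Q$ has width at most $k$.

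For $e\in E(Q)$, let $A_e$ be the Boolean matrix of pairs of colors that extend to the corresponding path. Take $c$ and $Z$ from Lemma~\ref{lem:bottleneck}; exhaustive search finds them in polynomial time. For $z\in Z$, let $U_e[a,z]$ say whether $(a,z)$ extends to the part of the path ending at $u_c$, and let $V_e[z,a']$ say whether $(z,a')$ extends to the part starting at $u_c$. Then $A_e=U_eV_e$ over the Boolean semiring, and we pad the inner dimension to $\lambda$. Let $z_v$ be the indicator of $L(v)$. Lemma~\ref{lem:dp} now decides the instance in time $\lambda^k\cdot n^{\Oh(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~c)]
We replace only the last step above, using a standard block encoding, cf.~\cite{Lampis}. We have to choose a color for each vertex of $Q$ and a value $i_e\in[\lambda]$ for each edge, subject to one binary constraint for each incidence. In the order used in Lemma~\ref{lem:dp}, at most $k$ edge values and one color are active at any moment, and the two arguments of each constraint are active together.

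Store the active edge values in $k$ slots, grouped into blocks of a constant size $b$. Encode each block by $\lceil b\log\lambda\rceil$ Boolean variables, and each color by $\Oh(1)$ variables. When a new edge takes a slot, create fresh variables for its block and require the other slots of the block to keep their values. Each requirement, including validity of the encodings, involves $\Oh(1)$ variables. So it can be written in 3-CNF with $\Oh(1)$ private auxiliary variables.

We obtain an equivalent formula of polynomial size, with a path decomposition of width at most $k(\log\lambda+1/b)+\Oh(1)$. Suppose that \textsc{3-Sat} can be solved in time $2^{\gamma p}|\phi|^{\Oh(1)}$ for some $\gamma<1$. For large $b$ we have $\gamma(\log\lambda+1/b)<\log\lambda$, and the claim follows from Lemma~\ref{lem:basic}.
\end{proof}

\subsection{Minor-free graphs}

We now prove Theorem~\ref{thm:minor}~a). By Lemma~\ref{lem:basic}, we may consider a consistent instance $(G,L)$ for a basic target $F$. Let $\mu=\mu^*(H)\ge2$. For $C\subseteq V(G)$, let $w(C)$ be the number of edges with exactly one end in $C$.

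The algorithm maintains a partition of the layout into intervals. A \emph{piece} is the vertex set of a component of the subgraph induced by an interval. At most $2k$ edges leave an interval $I$, so
\begin{equation}\label{eq:interval}
\sum_{\text{pieces }C\subseteq I}w(C)\le2k .
\end{equation}
Each piece $C$ has a \emph{table} $T(C)$ of list homomorphisms of $G[C]$. We keep two invariants:
\begin{enumerate}[(T1)]
\item if $(G,L)$ has a solution, then it has one whose restriction to every piece $C$ lies in $T(C)$,
\item $|T(C)|\le\mu^{w(C)}$ for every piece $C$.
\end{enumerate}

A \emph{test} for $C$ is a choice of one entry from the table of each piece adjacent to $C$. An entry of $T(C)$ \emph{passes} a test if together they map all edges leaving $C$ to edges of $F$. To \emph{prune} $C$, scan $T(C)$ once, and delete an entry unless it is the only remaining entry that passes some test. With a counter for each test, this takes time $|T(C)|\cdot\theta\cdot n^{\Oh(1)}$, where $\theta$ is the number of tests. The size bound below is the argument of Groenland \emph{et al.}~\cite{GMNPR}, applied to this restricted family of tests.

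\begin{lemma}\label{lem:prune}
Pruning $C$ preserves \textup{(T1)}, and afterwards $|T(C)|\le\mu^{w(C)}$.
\end{lemma}

\begin{proof}
A solution as in (T1) defines a test, which its restriction to $C$ passes. Some entry still passes this test after pruning. Using that entry on $C$ gives a solution as in (T1).

Every surviving entry has a test that no other surviving entry passes. If $w(C)=0$, there is only the empty test, so at most one entry survives. Otherwise, for each survivor, record the colors that it and its test give to the two ends of each edge leaving $C$. As the instance is consistent, these records form a code of length $w(C)$ in $F$, or in $F^*$ if $F$ is not bipartite. Its size is at most $\mu^{w(C)}$.
\end{proof}

Suppose that the current intervals are $I_1,\dots,I_p$, where $p\ge2$. Let $r=\lfloor p/2\rfloor$ and $J_j=I_{2j-1}\cup I_{2j}$ for $j\in[r]$. The \emph{cost} of a component $C$ of $G[J_j]$ is the sum of $w(D)$ over all pieces $D$ that lie outside $C$ and are adjacent to it. All these pieces lie outside $J_j$.

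\begin{lemma}\label{lem:merge}
For some $j\in[r]$, every component of $G[J_j]$ has cost at most $10dk$.
\end{lemma}

\begin{proof}
For each $j$, let $C_j$ be a component of $G[J_j]$ of maximum cost. It is a union of pieces. Contract each $C_j$ to a vertex, and also contract each piece that lies in no $C_j$. This gives a simple minor $Q$ of $G$. Let the \emph{weight} of a vertex of $Q$ be the sum of $w(D)$ over the pieces $D$ it contains. By~\eqref{eq:interval}, each weight is at most $4k$, and the total weight is at most $2kp\le6kr$. The cost of $C_j$ is at most the total weight of its neighbors in $Q$.

Every subgraph of $Q$ has at most $d$ times as many edges as vertices. By Hakimi's theorem~\cite{Hakimi}, $Q$ has an orientation with all out-degrees at most $d$. Sum the weights of the neighbors of $C_j$ over all $j$. Out-neighbors contribute at most $r\cdot d\cdot4k$. Each vertex is an in-neighbor of at most $d$ vertices, so in-neighbors contribute at most $d\cdot6kr$. Hence the costs of $C_1,\dots,C_r$ add up to at most $10dkr$, and one of them is at most $10dk$.
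\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}~a)]
Start with single vertices as intervals and lists as tables. A vertex $v$ of degree at least $\log h$ satisfies (T2), because $|L(v)|\le h\le\mu^{\deg v}$. Prune each of the other vertices. Each has at most $h^{\log h}=\Oh(1)$ tests, so both invariants are established in polynomial time.

While there are at least two intervals, compute all costs, choose $j$ as in Lemma~\ref{lem:merge}, and merge $I_{2j-1}$ with $I_{2j}$. For each new piece $C$, let $T(C)$ consist of those combinations of entries of the old pieces inside $C$ that are homomorphisms of $G[C]$. This preserves (T1). By (T2) and~\eqref{eq:interval}, there are at most $\mu^{4k}$ combinations to examine.

Next, prune each new piece. Its neighbors are old pieces, so by (T2) and the choice of $j$ it has at most $\mu^{10dk}$ tests. By Lemma~\ref{lem:prune}, both invariants hold again. The whole merge takes time $\mu^{(10d+4)k}\cdot n^{\Oh(1)}$.

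After $n-1$ merges, the pieces are the components of $G$. By (T1), the instance has a solution if and only if all tables are non-empty.
\end{proof}

\subsection{Application: cycles and circular cliques}

\begin{proof}[Proof of Corollary~\ref{cor:cycles}]
For $1\le m\le p-2$, let $B_{p,m}$ be the bipartite graph with vertices $x',x''$ for $x\in\mathbb Z_p$, in which $x'$ and $y''$ are \emph{non-adjacent} exactly when $y-x\in[m]$. We have $C_{2p}\cong B_{p,p-2}$, $K_{p/q}^*\cong B_{p,2q-1}$, and $C_{2q+1}\cong K_{(2q+1)/q}$. The graph $B_{p,m}$ is connected. Its classes are incomparable, as the neighborhoods are distinct and have equal sizes. None of our targets is bi-arc, so in each case $B_{p,m}$ is prime and $\lambda^*(H)=\lambda(B_{p,m})$. We need to show that this value is $m+1$.

For $0\le i\le m$, set $P_i(2t)=(i-t(m+1))'$ and $P_i(2t+1)=(i-t(m+1))''$. These walks form a closed convoy of length $2p$, so $\lambda(B_{p,m})\ge m+1$.

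Take a finite field with an element $\zeta$ of order $p$, and let
\[
A[x,y]=\prod_{j=1}^{m}\big(\zeta^y-\zeta^{x+j}\big).
\]
This entry is non-zero exactly when $x'y''$ is an edge. Expanding in powers of $\zeta^y$ shows that $A$ has rank at most $m+1$. Two consecutive sections of a convoy give a triangular submatrix of $A$ with non-zero diagonal. Hence $\lambda(B_{p,m})\le m+1$.

For the algorithm, assume that the instance is consistent. To each edge $e$ of $G$ assign a matrix $A_e$ of rank at most $m+1$ that is non-zero, on the lists of the ends of $e$, exactly at adjacent pairs. Such a matrix is obtained from $A$ by reindexing, transposing, and padding with zeros as needed. Let $z_v(a)$ be an indeterminate for $a\in L(v)$, and zero otherwise. The sum in Lemma~\ref{lem:dp}, with $Q=G$, is a polynomial with one monomial of degree $n$ for each list homomorphism. Evaluate it at a random point over an extension field with at least $2n$ and at most $\Oh(n)$ elements. This takes time $(m+1)^k\cdot n^{\Oh(1)}$. The value is zero for a no-instance. For a yes-instance it is non-zero with probability at least $1/2$, by the Schwartz--Zippel lemma.
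\end{proof}

\section{Conclusion}

\subsection{Comparison of parameters}

Both gaps in $\mim^*\le\lambda^*\le\mu^*$ are unbounded. For the first one, let $H=K_{p/q}$ with $p\ge6q$, so that $\lambda^*(H)=2q$. Suppose that the edges $x_i'y_i''$, $i\in[3]$, form an induced matching in $H^*$. The points $x_1,x_2,x_3$ cut the cycle $\mathbb Z_p$ into three arcs. The non-neighbors of $y_i$ form an arc of length $2q-2$ that misses $x_i$ and contains the other two points. So each of the three arcs has length at most $2q-2$, contradicting $p\ge6q$. Thus Theorem~\ref{thm:PR} gives the base $2$ for this target, while the correct base is $2q$.

The next proposition gives the second gap. Together with Theorem~\ref{thm:main}~a), it shows that $\mu^*$ cannot replace $\lambda^*$ in Theorem~\ref{thm:main}~b), and that $g_0$ cannot be an absolute constant, unless the pw-SETH fails.

\begin{proposition}\label{prop:separation}
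For all $g,q\ge1$ there is a prime graph $H$ with $\lambda^*(H)\le5$ and $\mu^*(H)\ge2q$, such that the pw-SETH excludes the running time $(2q-\eps)^k\cdot n^{\Oh(1)}$ for \LHom{H} on $\Cg$, for every $\eps>0$.
\end{proposition}

\begin{proof}
Let $\ell=8q^2g$. Define a bipartite graph $\overline H$ as follows. Its \emph{main} vertices are $x',x''$ for integers $0\le x\le q(\ell+2)$, and $x'y''$ is an edge if $|x-y|<q$. Through each main vertex add a $6$-cycle on five new vertices. Let $H$ be the bipartite complement of $\overline H$.

In $\overline H$, every vertex is the only common neighbor of its two neighbors on its $6$-cycle. So both classes of $H$ are incomparable. Any two vertices of one class have a common neighbor in $H$, on a $6$-cycle containing neither of them, so $H$ is connected. Choose three of the $6$-cycles, and in each of them an edge avoiding the main vertex. The ends of these edges induce a $C_6$ in $H$. Therefore $H$ is prime.

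The walks $P_i(t)=qt+2q-i$, for $i\in[2q]$ and $0\le t\le\ell$, with the marks $'$ and $''$ added alternately, form a convoy. Observation~\ref{obs:ineq} gives $\mu^*(H)\ge2q$, and Lemmas~\ref{lem:convoy-channel} and~\ref{lem:lower} give the lower bound.

Now suppose that $P_1,\dots,P_6$ is a closed convoy, and read time cyclically. The vertex $P_i(t)$ has at least $\max(6-i,i-1)\ge3$ neighbors in $\overline H$. So it is a main vertex, and we treat it as an integer. Let $\eta_i(t)$ be the sign of $P_i(t+1)-P_i(t)$, and let $i<j$. The integer $P_j(t+1)$ is at distance at least $q$ from $P_j(t)$ and less than $q$ from $P_i(t)$. Hence $\eta_j(t)$ is the sign of $P_i(t)-P_j(t)$. Similarly, $P_i(t-1)$ is at distance at least $q$ from $P_i(t)$ and less than $q$ from $P_j(t)$, so $\eta_i(t-1)$ is the same sign. It follows that
\[
\eta_2(t-1)=\eta_3(t)=\eta_1(t-1)=\eta_2(t)
\]
for all $t$. Thus $P_2$ always moves in one direction, which is impossible for a closed walk.
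\end{proof}

\subsection{Further research directions}

The main remaining problem is the conjecture of Groenland \emph{et al.}~\cite{GMNPR}, whose list version would say that $\mu^*(H)$ is the optimal base on all graphs. We have proved the lower bound for every target. The upper bound is established here only on proper minor-closed classes, and only up to a constant factor in the exponent. Minors enter that algorithm solely through Lemma~\ref{lem:merge}. A way to prune a table without enumerating all combinations of the neighboring tables could therefore answer Question~\ref{q:two} in general.

It would also be interesting to know how fast $g_0$ has to grow. Is a distance polynomial in $|V(H)|$ enough in Theorem~\ref{thm:main}~a)?

\begin{thebibliography}{99}

\bibitem{FHH}
T.~Feder, P.~Hell, and J.~Huang.
Bi-arc graphs and the complexity of list homomorphisms.
\emph{J. Graph Theory}, 42(1):61--80, 2003.

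\bibitem{vG}
B.~A.~M. van Geffen, B.~M.~P. Jansen, A.~A.~W.~M. de Kroon, and R.~Morel.
Lower bounds for dynamic programming on planar graphs of bounded cutwidth.
\emph{J. Graph Algorithms Appl.}, 24(3):461--482, 2020.

\bibitem{GMNPR}
C.~Groenland, I.~Mannens, J.~Nederlof, M.~Piecyk, and P.~Rz\k{a}\.zewski.
Towards tight bounds for the graph homomorphism problem parameterized by cutwidth via asymptotic matrix parameters.
In \emph{ICALP 2024}, LIPIcs 297, 77:1--77:21. Full version: arXiv:2312.03859.

\bibitem{Hakimi}
S.~L. Hakimi.
On the degrees of the vertices of a directed graph.
\emph{J. Franklin Inst.}, 279(4):290--308, 1965.

\bibitem{IP}
R.~Impagliazzo and R.~Paturi.
On the complexity of $k$-SAT.
\emph{J. Comput. Syst. Sci.}, 62(2):367--375, 2001.

\bibitem{JN}
B.~M.~P. Jansen and J.~Nederlof.
Computing the chromatic number using graph decompositions via matrix rank.
\emph{Theor. Comput. Sci.}, 795:520--539, 2019.

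\bibitem{Jecker}
I.~Jecker.
A Ramsey theorem for finite monoids.
In \emph{STACS 2021}. arXiv:2101.05895.

\bibitem{Lampis}
M.~Lampis.
The primal pathwidth SETH.
In \emph{SODA 2025}. arXiv:2403.07239.

\bibitem{Lich}
D.~Lichtenstein.
Planar formulae and their uses.
\emph{SIAM J. Comput.}, 11(2):329--343, 1982.

\bibitem{LMS}
D.~Lokshtanov, D.~Marx, and S.~Saurabh.
Known algorithms on graphs of bounded treewidth are probably optimal.
\emph{ACM Trans. Algorithms}, 14(2):13:1--13:30, 2018.

\bibitem{Mader}
W.~Mader.
Homomorphieeigenschaften und mittlere Kantendichte von Graphen.
\emph{Math. Ann.}, 174:265--268, 1967.

\bibitem{OPR}
K.~Okrasa, M.~Piecyk, and P.~Rz\k{a}\.zewski.
Full complexity classification of the list homomorphism problem for bounded-treewidth graphs.
In \emph{ESA 2020}. Full version: arXiv:2006.11155.

\bibitem{PR}
M.~Piecyk and P.~Rz\k{a}\.zewski.
Fine-grained complexity of the list homomorphism problem: feedback vertex set and cutwidth.
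In \emph{STACS 2021}, LIPIcs 187, 56:1--56:17. Full version: arXiv:2009.11642.

\end{thebibliography}

\end{document}
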